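\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,geometry}
\newcommand{\Z}{\mathbb Z}\newcommand{\NN}{\mathbb N}
\newcommand{\R}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\Schw}{\mathcal S}\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\val}{\operatorname{val}}
\newcommand{\hgt}{\operatorname{ht}}\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Prehomogeneous zeta integrals without sphericity}
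\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the local zeta integrals attached by W.-W.\ Li to an admissible representation and a reductive prehomogeneous vector space with affine open orbit. Over every local field of characteristic zero, we prove convergence and meromorphic continuation assuming only that the representation has finite multiplicity. Over Archimedean fields this assumption also gives the functional equation. Over $p$-adic fields, rationality holds for every admissible representation on a dense space of coefficients. We prove the $p$-adic functional equation for all sufficiently ramified twists, and under either one of the two hypotheses that Li imposed together.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The zeta integrals of Sato and Li}
Let $F$ be a local field of characteristic zero, and let $(G,\rho,X)$ be a reductive prehomogeneous vector space whose open orbit $X^+$ is affine. In M.\ Sato's theory \cite{SS74,Sa89}, one integrates a Schwartz--Bruhat function $\xi$ on $X(F)$ against a complex power $|f|^\lambda$ of the relative invariants. Godement and Jacquet \cite{GJ72} take $X$ to be a central simple algebra and insert a matrix coefficient. W.-W.\ Li \cite{Li18,Li19,Li20} combined the two constructions in the integrals
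\[ Z_\lambda(\eta,v,\xi)=\int_{X^+(F)}\eta(v)\,|f|^\lambda\,\xi . \]
Here $v$ is a vector of an admissible representation $\pi$, and $\eta$ belongs to the space $\cN_\pi(X^+)$ of intertwining maps $\pi\to C^\infty(X^+)$. Related integrals appear in \cite{BR05,HR24,Sa94}.

One expects convergence for large $\Re\lambda$, meromorphic continuation, and a functional equation under the Fourier transform. The main result of \cite{Li20} (Theorems 5.5 and 5.6 there) proves these properties under the following hypothesis.
\begin{itemize}
\item[(S)] A connected semisimple normal subgroup $N$ of $G$ acts freely on $X^+$, the map $G(F)\to(G/N)(F)$ is onto, $\pi$ is trivial on $N(F)$, and $X^+/\!/N$ is spherical. If $F$ is non-Archimedean, then $X^+/\!/N$ is symmetric, or it is wavefront and $G/N$ is split.
\end{itemize}
The non-Archimedean functional equation is proved under a second hypothesis, on $\partial X=X\smallsetminus X^+$. We state it in a slightly weaker form than \cite[Hypothesis 4.2]{Li20}.
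\begin{itemize}
\item[(B)] For each $y\in\partial X(F)$, with stabilizer $G_y$, there are a parabolic subgroup $P$ whose unipotent radical $U$ lies in $G_y$, and an element $p\in(G_y\cap P)(F)$ central in $P/U$, such that $|\omega(p)|\ne1$ for the eigencharacter $\omega$ of some relative invariant.
\end{itemize}

\subsection{Finite multiplicity in place of sphericity}
Hypothesis (S) implies $\dim\cN_\pi(X^+)<\infty$. Many pairs $(X^+,\pi)$ with this finiteness do not satisfy (S); see \cite{AG21} and Example \ref{ex:seven}. Assuming only the finiteness, we prove the following.
\begin{description}
\item[Convergence and continuation] Both hold over every $F$. The integrals are rational functions when $F$ is non-Archimedean (Theorem \ref{thm:cont}).
\item[Archimedean functional equation] It always holds (Theorem \ref{thm:FE}).
\item[Non-Archimedean functional equation] It holds under (S) alone, under (B) alone, and whenever finite multiplicity holds throughout the cuspidal support of $\pi$. It also holds, with no further hypothesis, for all sufficiently ramified twists of $\pi$ (Theorem \ref{thm:FE}).
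\end{description}
For non-Archimedean $F$ and infinite multiplicity, convergence can fail for every $\lambda$ (Example \ref{ex:two}). Nevertheless, convergence and rationality always hold on a canonical dense subspace of $\cN_\pi(X^+)$ (Theorem \ref{thm:smooth}).

One question remains open. We do not know whether finite multiplicity alone implies the non-Archimedean functional equation for the twists of small conductor.

\subsection{About the proofs}
In the Archimedean case we follow the $b$-function argument of Sato--Shintani, with the Capelli operators used in \cite{Li19,Li20}. These operators act on $\cN_\pi(X^+)$ by matrix polynomials in $\lambda$. Their leading coefficient in a suitable direction is a nonzero scalar. This observation replaces Knop's Harish-Chandra isomorphism, and it needs no sphericity.

In the non-Archimedean case there is no theory of asymptotics on $X^+$ to appeal to. We construct equivariant truncation operators $E_m$ from the building of a generic stabilizer. They are modelled on the alternating sums of idempotents of Meyer--Solleveld \cite{MS10} and Bezrukavnikov--Kazhdan--Varshavsky \cite{BKV16}, which go back to Schneider--Stuhler \cite{SS97}. The main step is Proposition \ref{prop:key}: for every Schwartz--Bruhat function $\xi$ on $X(F)$, an element of the Bernstein center with constant term $1$ moves $E_m\xi$ into $C_c^\infty(X^+(F))$. Its proof uses Denef's theorem on $p$-adic integrals.

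To remove (B) in the presence of (S) we use Poisson summation, in the manner of Waldspurger's global treatment of Fourier transforms of orbital integrals \cite{Wa97}. For ramified twists we use $p$-adic stationary phase, as Cluckers--Herremans \cite{CH05} do for relative invariants.

\subsection*{Organization}
The setting is fixed in \S\ref{sec:setting}, the theorems are stated in \S\ref{sec:results}, and \S\ref{sec:examples} gives two examples. The non-Archimedean tools are developed in \S\S\ref{sec:trunc}--\ref{sec:key}. The proofs are completed in \S\S\ref{sec:arch}--\ref{sec:nonarch}.

\subsection*{Conventions}
Groups act on the right of varieties. Admissible representations have finite length; for Archimedean $F$ they are Casselman--Wallach representations, and intertwining maps are continuous. We fix a faithful representation $G\subset\GL(W)$ and a norm $\|\cdot\|_o$ on $W$, and let $\|g\|$ be the larger of the operator norms of $g^{\pm1}$.

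For non-Archimedean $F$ we use the usual symbols $\mathcal O,\varpi,q,\val$, and take $\|\cdot\|_o$ with values in $q^\Z\cup\{0\}$. The Hecke algebra of $G(F)$ is $\cH$. For a compact subgroup $K$, we write $e_K$ for its Haar probability measure, and $\cH_K=e_K\cH e_K$ if $K$ is open. The set $\NN$ contains $0$.

\section{Prehomogeneous vector spaces and zeta integrals}\label{sec:setting}

Throughout, $G$ is connected reductive and $X^+$ is affine. We recall the following facts from \cite[\S2]{Li20}. Let $f_1,\dots,f_r$ be the basic relative invariants, with eigencharacters $\omega_1,\dots,\omega_r$. The dual space $\check X$ is prehomogeneous, and its basic relative invariants $\check f_i$ have eigencharacters $\omega_i^{-1}$. Stabilizers of points of $X^+$ are reductive, and $(\det\rho)^2$ is a monomial in the $\omega_i$. There is a tuple $a=(a_i)$ of positive even integers such that
\[ \Phi=\prod f_i^{a_i},\qquad \check\Phi=\prod\check f_i^{\,a_i} \]
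give equivariant isomorphisms $d\log\Phi:X^+\to\check X^+$ and $d\log\check\Phi:\check X^+\to X^+$.

The function $\Phi\cdot\check\Phi(d\log\Phi)$ on $X^+$ is invariant and nowhere zero, so it is a nonzero constant. In particular $\Phi$ and $\check\Phi$ have the same degree $d$. We write $\omega^a$ for the eigencharacter of $\Phi$, and put
\[ \hgt(x)=\max\bigl(1,\|x\|,|\Phi(x)|^{-1}\bigr),\qquad x\in X^+(F). \]

We trivialize half-densities by a Haar measure on $X(F)$. Thus $G(F)$ acts on functions by
\[ (g\xi)(x)=|\det\rho(g)|^{1/2}\,\xi(xg), \]
and the bilinear pairing $\langle\xi,\xi'\rangle=\int\xi\xi'$ is invariant. Let $\Schw(X)$ be the Schwartz--Bruhat space, let $\Schw^+=C_c^\infty(X^+(F))$, and let $C^\infty(X^+)$ be the space of smooth vectors among the continuous functions on $X^+(F)$. The Fourier transform $\cF:\Schw(X)\to\Schw(\check X)$, taken with respect to a nontrivial additive character $\psi$, is equivariant and bounded in $L^2$.

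For an admissible representation $(\pi,V)$ put
\[ \cN_\pi(X^+)=\Hom_{G(F)}(V,C^\infty(X^+)). \]
Since $X^+\simeq\check X^+$, this space is isomorphic to $\cN_\pi(\check X^+)$. For $\lambda\in\CC^r$ put $|f|^\lambda=\prod|f_i|^{\lambda_i}$ and $|\check f|^\lambda=\prod|\check f_i|^{-\lambda_i}$. Both have eigencharacter $|\omega|^\lambda=\prod|\omega_i|^{\lambda_i}$. Define
\[ Z_\lambda(\eta,v,\xi)=\langle\eta(v)|f|^\lambda,\xi\rangle,\qquad
\check Z_\lambda(\check\eta,v,\check\xi)=\langle\check\eta(v)|\check f|^\lambda,\check\xi\rangle . \]
Where defined, these are invariant pairings between $\pi_\lambda=\pi\otimes|\omega|^\lambda$ and the Schwartz--Bruhat spaces. Every result about $Z_\lambda$ applies to $\check Z_\lambda$, with $\lambda$ replaced by $-\lambda$.

\section{Basic properties without sphericity}\label{sec:results}

\begin{theorem}\label{thm:cont}
Suppose that $\dim\cN_\pi(X^+)<\infty$. There is $\kappa\in\R$ such that $Z_\lambda(\eta,v,\xi)$ converges absolutely and is holomorphic, for all $\eta,v,\xi$, when $\Re\lambda_i>\kappa$ for all $i$. It continues meromorphically to $\CC^r$. If $F$ is non-Archimedean, it is rational in $q^{-\lambda_1},\dots,q^{-\lambda_r}$.
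\end{theorem}

\begin{theorem}\label{thm:smooth}
Let $F$ be non-Archimedean and let $\pi$ be any admissible representation. There is a canonical subspace $\cN^{\mathrm{sm}}_\pi\subset\cN_\pi(X^+)$, dense for pointwise convergence, such that the conclusions of Theorem \ref{thm:cont} hold for each $\eta\in\cN_\pi^{\mathrm{sm}}$, with $\kappa$ depending only on $\eta$.
\end{theorem}

We say that $\pi$ \emph{satisfies the functional equation} if there is a meromorphic family of linear maps $\gamma(\lambda):\cN_\pi(\check X^+)\to\cN_\pi(X^+)$, rational when $F$ is non-Archimedean, such that
\[ \check Z_\lambda(\check\eta,v,\cF\xi)=Z_\lambda(\gamma(\lambda)\check\eta,v,\xi) \]
for all $\check\eta$, $v$ and $\xi\in\Schw(X)$. Taking $\xi\in\Schw^+$ shows that such a family is unique.

\begin{theorem}\label{thm:FE}
Suppose that $\dim\cN_\pi(X^+)<\infty$. If $F$ is Archimedean, then $\pi$ satisfies the functional equation. If $F$ is non-Archimedean, then $\pi$ satisfies it in each of the following cases:
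\begin{enumerate}
\item[(i)] hypothesis \textup{(S)} holds;
\item[(ii)] hypothesis \textup{(B)} holds;
\item[(iii)] $\dim\cN_\sigma(X^+)<\infty$ for every irreducible $\sigma$ having the same cuspidal support as some constituent of $\pi$.
\end{enumerate}
Moreover, without any of these conditions:
\begin{enumerate}
\item[(iv)] $\pi\otimes(\chi\circ\omega^a)$ satisfies the functional equation for every character $\chi$ of $F^\times$ of sufficiently large conductor.
\end{enumerate}
\end{theorem}

Condition (iii) is automatic when $\pi$ is supercuspidal. The representation $\pi$ need not be irreducible in any of these statements.

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:seven}
Suppose that a parabolic subgroup $Q$ has finitely many geometric orbits on $X^+$. Let $\pi$ be a quotient of a representation induced from a character of $Q(F)$. Then $\cN_\pi(X^+)$ is finite-dimensional. This follows from Mackey theory for non-Archimedean $F$, and from \cite[\S1]{AG21} for Archimedean $F$.

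For instance, take $G=\GL(7)$ and $X=\bigwedge^3F^7$. The dimension of $X$ is $35$ and that of a Borel subgroup is $28$, so $X^+$ is not spherical. The group $\SL(7)$ does not act freely. Hence (S) fails for every $\pi$. The connected generic stabilizer is of type $\mathrm G_2$. It preserves a quadratic form $\beta$ and has two geometric orbits on $\mathbb P^6$. So Theorems \ref{thm:cont} and \ref{thm:FE} apply to the representations on homogeneous functions on $F^7\smallsetminus\{0\}$. Integration over $\mathbb P^6(F)$ against powers of $|\beta|$ gives nonzero elements of $\cN_\pi(X^+)$.
\end{example}

\begin{example}\label{ex:two}
Let $F$ be non-Archimedean, and let $G=\SL(2)\times\mathbb G_{\mathrm m}$ act on $X=\mathrm M_2$ by $x(h,t)=\diag(t,1)xh$. For $\pi=\mathbf 1$, hypothesis (S) holds with $N=\SL(2)$. Hypothesis (B) fails, because a nonzero matrix with two equal rows has unipotent stabilizer.

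Now let $\sigma$ be the principal series of $\GL(2,F)$ normalized-induced from the trivial character, and put $\pi(h,t)=\sigma(h)$. Every linear form $\ell$ on $V$ defines an element of $\cN_\pi(X^+)$ by
\[ \eta(v)(x)=|\det x|^{-1}\,\ell\bigl(\sigma(\diag(\det x,1)^{-1}x)v\bigr). \]
Take $v$ spherical and $\xi=1_{\mathrm M_2(\mathcal O)}$. For $k\ge0$, the integral of $\eta(v)\xi$ over $\val\det x=k$ is $c_k\,\ell(\sigma(\diag(\varpi^{-k},1))v)$. Here $c_k$ is a positive multiple of the Hecke eigenvalue $(k+1)q^{k/2}$. The vectors $\sigma(\diag(\varpi^{-k},1))v$ are linearly independent, as their supports in the Kirillov model show. We can therefore choose $\ell$ so that the $k$-th integral is $k!$. Then $Z_\lambda(\eta,v,\xi)$ diverges for every $\lambda$.
\end{example}

\section{Truncation operators}\label{sec:trunc}

In this section and the next, $F$ is non-Archimedean. Fix $x_0\in X^+(F)$, let $H$ be the identity component of its stabilizer, and let $\cB$ be the extended building of $H$.

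By Landvogt's theorem \cite[Theorem 2.2.1]{La00}, there is an $H(F)$-equivariant toral isometric embedding of $\cB$ into the extended building of $\GL(W)$. We view it as a map $b\mapsto\|\cdot\|_b$ to the space of norms on $W$. Torality means the following. If $\cA$ is the apartment of a maximal split torus $S\subset H$, there are a basis $(w_j)$ of $S$-eigenvectors and affine functions $\ell_j$ on $\cA$, whose linear parts are the weights of the $w_j$, such that
\[ \Bigl\|\sum c_jw_j\Bigr\|_b=\max_j|c_j|\,q^{\ell_j(b)},\qquad b\in\cA . \]
Let $\mathcal L$ consist of the $\ell_j$ and their differences. Its linear parts span the dual of the translation space of $\cA$.

Cut every apartment along its walls and along the hyperplanes $\ell\in\Z$, for $\ell\in\mathcal L$. The latter cuts are intrinsic: they record the floors and ceilings of the numbers $\log_q\|w\|_b$ and of their differences. We obtain an $H(F)$-invariant decomposition of $\cB$ into bounded relatively open polytopes, called \emph{cells}. There are finitely many orbits of cells, and their stabilizers are compact and open.

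For $b\in\cB$ and $m\ge0$ put
\[ G_{b,m}=\{g\in G(F):\|g-1\|_b<q^{-m}\}. \]
Fix $m\in\NN$. The idempotent $e_b=e_{G_{b,m}}$ depends only on the cell $\tau$ containing $b$, and we also denote it by $e_\tau$. A \emph{ball} is a set
\[ \Sigma=\{b\in\cB:q^{-R}\|\cdot\|'\le\|\cdot\|_b\le q^R\|\cdot\|'\}, \]
where $R\in\NN$ and $\|\cdot\|'$ is a norm with values in $q^\Z\cup\{0\}$. Testing the two inequalities on the $w_j$ and on the dual basis shows that $\Sigma\cap\cA$ is a box $\{\alpha_j\le\ell_j\le\beta_j\}$ with $\alpha_j,\beta_j\in\Z$. So $\Sigma$ is a finite union of cells. The group $H(F)$ permutes the balls. Put
\[ u_\Sigma=\sum_{\tau\subset\Sigma}(-1)^{\dim\tau}e_\tau\in\cH . \]

\begin{lemma}\label{lem:stab}
There is $c>0$ with the following property. Let $y\in\cB$, $C\ge0$ and $K=G_{y,m+C}$. Then $u_\Sigma e_K$ is the same for all balls $\Sigma$ that contain every $b$ whose norm is within a factor $q^{cC}$ of $\|\cdot\|_y$. If $C=0$, it equals $e_y$.
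\end{lemma}

\begin{proof}
Choose an apartment $\cA\ni y$, and an Iwahori subgroup $I\subset H(F)$ fixing a chamber of $\cA$ whose closure contains $y$. Each $I$-orbit in $\cB$ meets $\cA$ exactly once, and $I$ normalizes $K$. Give $I$ volume $1$, let $I_b$ be the stabilizer of $b\in\cA$, and put
\[ \Psi(b)=[I:I_b]\int_I1_\Sigma(ib)\;i\,e_be_K\,i^{-1}\,di . \]
Then $u_\Sigma e_K$ is the integral of $\Psi$ over $\cA$ with respect to the compactly supported Euler characteristic.

Partition $\cA$ into convex regions by prescribing, for each $\ell\in\mathcal L$, whether $\ell(b)-\ell(y)$ is $>C$, is $<-C$, or lies in $[-C,C]$. By scaling, the bounded regions lie in the box $|\ell_j(b)-\ell_j(y)|\le cC$, where $c$ depends only on the weights. On them $1_\Sigma(ib)=1$, so their contribution is independent of $\Sigma$. For $C=0$ the only bounded region is $\{y\}$, which contributes $e_y$. It remains to show that each unbounded region $Q$ contributes zero.

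Choose a cocharacter $\mu\ne0$ of $S$ in the recession cone of $Q$. If $\ell\in\mathcal L$ increases along $\mu$, then $\ell(b)-\ell(y)>C$ on $Q$. If it decreases, then $\ell(b)-\ell(y)<-C$ on $Q$. So a line $s\mapsto b+s\mu$ meets $Q$ in an open half-line $s>s_0$, or not at all. We check that each ingredient of $\Psi$ is left-continuous in $s$ on this half-line.
\begin{itemize}
\item The set $i^{-1}\Sigma\cap\cA$ is a box containing $y$, and each nonconstant $\ell_j$ moves away from $\ell_j(y)$. Hence $1_\Sigma(ib)$ is the indicator function of a possibly empty interval $(s_0,s_1]$.
\item An element $i\in I$ fixes $b$ if and only if its entries satisfy $\val(i_{jk})\ge\ell_j(b)-\ell_k(b)$ for all $j,k$. If the right side decreases, this inequality is automatic, because $I$ fixes $y$. If it increases, the inequality holds on a closed half-line $s\le s_1$. So $I_b$ is left-continuous.
\item Let $U_-,L,U_+\subset G$ be the subgroups defined by $\mu$, where $U_+$ involves the entries $(j,k)$ for which $\ell_j-\ell_k$ increases. Gaussian elimination gives the corresponding factorization of $\{\|g-1\|_b<q^{-m}\}$ in $\GL(W)$. It restricts to $G$ by \cite[Proposition 2.1.8]{CGP}. Therefore
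\[ e_b=e_{G_{b,m}\cap U_-}\;e_{G_{b,m}\cap L}\;e_{G_{b,m}\cap U_+}. \]
On $Q$ the last group lies in $K$. The middle group is constant along the line. The first is defined by strict inequalities $\val(g_{jk})>m+\ell_j(b)-\ell_k(b)$ with decreasing right sides, so it is left-continuous. Hence so is $e_be_K$.
\end{itemize}
On the half-line, $\Psi$ is thus a finite combination of indicator functions of intervals $(s_1,s_2]$. These have Euler characteristic zero. Fubini's theorem for the Euler characteristic of semilinear sets completes the proof.
\end{proof}

The $u_\Sigma$ are real and invariant under $g\mapsto g^{-1}$. So for $\phi\in\cH$ the product $\phi u_\Sigma$ is independent of $\Sigma$ once $\Sigma$ is large; denote it by $\phi u$. The operator $\phi\mapsto\phi u$ commutes with left translation by $G(F)$ and with right translation by $H(F)$. It is symmetric, and it is idempotent by the case $C=0$ of the lemma. Hence it induces a real symmetric idempotent on the space $C_c^\infty(G(F)/H(F))$ of $H(F)$-coinvariants.

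Let $\Pi$ be a set of representatives for $G_{x_0}(F)/H(F)$, and let $\delta_x$ be the Dirac distribution at $x$. The map $\phi\mapsto\phi\delta_{x_0}$ identifies the $G_{x_0}(F)$-coinvariants of $\cH$ with $C_c^\infty(x_0G(F))$. This space is therefore the subspace of $C_c^\infty(G(F)/H(F))$ fixed by a finite group, with the same inner product up to a constant. Compress our idempotent to this subspace:
\[ E_m(\phi\delta_{x_0})=\frac1{|\Pi|}\sum_{\epsilon\in\Pi}(\phi\epsilon)u\,\delta_{x_0}. \]
Doing this on each of the finitely many $G(F)$-orbits defines $E_m:\Schw^+\to\Schw^+$. For $k\in\Z^r$ call
\[ X_k=\{x\in X^+(F):\val f_i(x)=k_i\text{ for all }i\} \]
the set of \emph{level} $k$.

\begin{proposition}\label{prop:E}
The operators $E_m$ have the following properties.
\begin{enumerate}
\item[(1)] $E_m$ is equivariant and symmetric, has $L^2$-norm at most $1$, and preserves each $C_c^\infty(X_k)$.
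\item[(2)] Its image lies in a finitely generated submodule $M_m\subset\Schw^+$.
\item[(3)] Each finitely generated submodule of $\Schw^+$ is fixed pointwise by $E_m$ for all large $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), it remains to note that all $|\omega_i|$ are trivial on stabilizers and on compact subgroups. For (2), let $M_m$ be generated by the functions $\zeta_\tau=e_\tau\delta_{x_0}$, where $\tau$ runs over representatives of the orbits of cells and $x_0$ over representatives of the orbits in $X^+(F)$. For (3), fix $y\in\cB$. For large $m$ we have $\phi\epsilon=\phi\epsilon e_y$, and $e_yu=e_y$ by Lemma \ref{lem:stab}.
\end{proof}

We extend $E_m$ by transposition to $C^\infty(X^+)$, the smooth dual of $\Schw^+$. On smooth vectors of $L^2$ this agrees with the extension by continuity.

We shall need an explicit formula. Let $K$ be a compact open subgroup and $x=x_0g$. Then $\delta_x=|\det\rho(g)|^{-1/2}g^{-1}\delta_{x_0}$. The group $\epsilon^{-1}gKg^{-1}\epsilon$ contains $G_{y,m+C}$ for some $C=O(1+\log\|g\|)$. By Lemma \ref{lem:stab}, we may compute $E_m(e_K\delta_x)$ with the ball $\Sigma(g)$ defined by $\|\cdot\|_o$ and $R=C_1(1+\log_q\|g\|)$, where $C_1\in\NN$ is independent of $g$. Grouping the cells into orbits gives constants $c_\tau$ such that
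\begin{equation}\label{eq:formula}
E_m(e_K\delta_x)=|\det\rho(g)|^{-1/2}\sum_{\epsilon,\tau}c_\tau\int_{\{h\in H(F)\,:\,h\tau\subset\Sigma(g)\}}e_K\,g^{-1}\epsilon h\,\zeta_\tau\,dh .
\end{equation}
On the domain of integration, $\|h\|$ is bounded by a constant times a power of $\|g\|$.

\section{Truncated Schwartz--Bruhat functions}\label{sec:key}

Put $\deg g=-(\val\omega_i(g))_i\in\Z^r$, so that the action of $g$ raises levels by $\deg g$. Let $\fZ$ be the Bernstein center, viewed as an algebra of invariant distributions. We use that $\cH_K$ is a finite $\fZ$-module, and that $\fZ$ acts on it through a finitely generated algebra \cite{BD84}. Call $z\in\fZ$ homogeneous of degree $k$ if it is supported on $\{\deg g=k\}$. The restriction of any $z\in\fZ$ to this set is again in $\fZ$. Let $\mathfrak D$ be the multiplicative set of finite sums
\[ 1+z_1+\dots+z_l,\qquad z_j\text{ homogeneous with degree in }\NN^r\smallsetminus\{0\}. \]

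\begin{proposition}\label{prop:key}
For every $m$ and every $\xi\in\Schw(X)$ there is $z\in\mathfrak D$ such that $zE_m\xi\in M_m$.
\end{proposition}

We use sets definable in the valued field $F$, with parameters and with a sort for the value group. The following facts are needed.
\begin{itemize}
\item Definable maps have definable sections \cite{vdD84}. Definable subsets of $\Z^l$ are Presburger sets \cite[\S1]{De00}.
\item For a definable family $(D_n)_{n\in\Z^l}$ of bounded sets, $\operatorname{vol}(D_n)$ lies in the algebra generated by the functions $\beta(n)$ and $q^{\beta(n)}$, with $\beta$ an integer-valued Presburger function \cite[\S1]{De00}. By using finitely many definable charts, this applies to subsets of $X(F)\times H(F)$.
\item A Presburger set is a finite disjoint union of sets $n_0+\NN n_1+\dots+\NN n_j$ with $n_1,\dots,n_j$ linearly independent \cite{ES69}. Finitely many given Presburger functions may be assumed affine on each piece.
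\end{itemize}

Choose a definable map $x\mapsto g(x)$ on $x_0G(F)$ with $x_0g(x)=x$ and $\|g(x)\|$ minimal. The function
\[ j\mapsto\max\{\log_q\|g(x)\|:\hgt(x)\le q^j\} \]
is finite, by compactness and the openness of the orbit map. It is a Presburger function, so it grows at most linearly. Thus
\begin{equation}\label{eq:section}
\|g(x)\|\le C\hgt(x)^A
\end{equation}
for some $C$ and $A$.

\begin{proof}[Proof of Proposition \ref{prop:key}]
We may assume that $\xi$ is the indicator function of a compact open set $\Omega$, and we may treat each orbit $x_0G(F)$ separately. Let $K$ fix $\xi$ and the $\zeta_\tau$. The part of $E_m\xi$ of level $k$ is the integral of \eqref{eq:formula}, with $g=g(x)$, over $x\in\Omega\cap X_k\cap x_0G(F)$. This is a compact set, and it is empty unless $k$ lies in a fixed translate of $\NN^r$.

Let $\Lambda$ be the monoid of dominant cocharacters of a maximal split torus of $G$. By the Cartan decomposition there are finitely many elements $g_i$ such that
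\[ G(F)=\bigcup_{i,j}\ \bigcup_{n\in\Lambda}Kg_i\varpi^ng_jK . \]
Choose a small compact open subgroup $K'$ with Iwahori factorization, and put $T_n=e_{K'}\varpi^ne_{K'}$. Then $T_nT_{n'}=T_{n+n'}$ for $n,n'\in\Lambda$. For $\gamma\in Kg_i\varpi^ng_jK$ we have
\[ e_K\gamma\zeta_\tau=e_Kg_i\,T_n\,g_j\zeta_\tau . \]
The relation $\gamma\in Kg_i\varpi^ng_jK$ is definable in $(\gamma,n)$. Indeed, compact open subgroups are definable, and $\varpi^n$ can be replaced by any torus element of the same valuation with coordinates in $\varpi^\Z(1+\varpi^c\mathcal O)$, for $c$ large. This last group is open of finite index in $F^\times$, hence definable. The condition $h\tau\subset\Sigma(g)$ consists of inequalities between valuations, so it is definable too.

Fix $\epsilon$ and $\tau$. Assign to each pair $(x,h)$ in the domain of integration the lexicographically first triple $(i,j,n)$ representing $\gamma=g(x)^{-1}\epsilon h$. For fixed $i,j$, let $D_n$ be the set of pairs to which $(i,j,n)$ is assigned. This is a definable family. On $D_n$ the level of $x$ is $k_0+\deg\varpi^n$ for a constant $k_0$, and $|\det\rho(g(x))|^{-1/2}$ is a constant times a character of $n$. By \eqref{eq:section}, the pairs $(x,h)$ of a given level form a bounded set. Hence each $D_n$ is bounded, and only finitely many nonempty $D_n$ have a given level.

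Apply the facts above to the set of $n$ with $D_n\neq\varnothing$. We find that $E_m\xi$ is a finite sum of series
\begin{equation}\label{eq:series}
e_Kg_i\sum_{s\in\NN^l}P(s)\,(c_1T_{n_1})^{s_1}\cdots(c_lT_{n_l})^{s_l}\,T_{n_0}\,g_j\zeta_\tau ,
\end{equation}
with $P$ a polynomial and $c_\nu\in\CC^\times$. Each $n_\nu$ is dominant, because $n_0+\NN n_\nu\subset\Lambda$. For $\nu\ge1$, the degree of $T_{n_\nu}$ lies in $\NN^r$, because the levels are bounded below. It is nonzero, because each level occurs only finitely often. The series converges level by level.

A sufficiently high power of $\prod_\nu(1-c_\nu T_{n_\nu})$ turns the inner series of \eqref{eq:series} into a finite sum of elements of $M_m$. Each $T=c_\nu T_{n_\nu}$ satisfies an equation
\[ T^e+z_1T^{e-1}+\dots+z_ee_{K'}=0,\qquad z_j\in\fZ. \]
Taking the part of degree $e\deg T$, we may assume that $z_j$ is homogeneous of degree $j\deg T$. Then $1+z_1+\dots+z_e$ belongs to $\mathfrak D$, and its image in $\fZ[T]\subset\cH_{K'}$ is divisible by $1-T$. A product of such elements commutes with $e_Kg_i$ and sends every series \eqref{eq:series} into $M_m$.
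\end{proof}

\section{Proofs in the Archimedean case}\label{sec:arch}

By restriction of scalars \cite[\S3.4]{Li19} we may take $F=\R$. Write $\cN=\cN_\pi(X^+)$, which is finite-dimensional. Since the $a_i$ are even, $|f|^{\lambda+a}=\Phi|f|^\lambda$ and $|\check f|^{\lambda+a}=\check\Phi^{-1}|\check f|^\lambda$.

\begin{proof}[Proof of Theorem \ref{thm:cont}]
The function $x\mapsto\min\{\|g\|:x_0g=x\}$ on $x_0G(\R)$ is semi-algebraic, and it is bounded wherever $\hgt$ is bounded. So it is bounded by a constant times a power of $\hgt(x)$. We have
\[ \eta(v)(x_0g)=|\det\rho(g)|^{-1/2}\,\eta(\pi(g)v)(x_0), \]
and $\pi$ has moderate growth. Hence $|\eta(v)(x)|\le p(v)\hgt(x)^A$, with $p$ a continuous seminorm and $A$ independent of $\eta\in\cN$. This gives convergence and holomorphy for large $\Re\lambda$, and joint continuity in $(v,\xi)$.

The vector fields coming from $\mathfrak g$ generate the tangent sheaf of the affine variety $X^+$. So each partial derivative of $\eta(v)$ is a combination of functions $\eta(\pi(u)v)$, $u\in U(\mathfrak g)$, with coefficients in $\R[X][\Phi^{-1}]$. For large $\Re\lambda$ it follows that $\eta(v)|f|^\lambda$, extended by zero, is of class $C^d$ with derivatives of polynomial growth.

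Consider the differential operators
\[ b(\lambda)=|f|^{-\lambda}\circ\check\Phi(\partial)\circ|f|^{\lambda+a} \]
on $X^+(\R)$. They commute with $G(\R)$ and depend polynomially on $\lambda$, so they act on $\cN$. The operator $b(sa)=\Phi^{-s}\circ\check\Phi(\partial)\circ\Phi^{s+1}$ has degree $d$ in $s$. Its leading coefficient is the nonzero constant $\Phi\cdot\check\Phi(d\log\Phi)$. Therefore $\det(b(\lambda)|\cN)$ is a nonzero polynomial. Integration by parts gives
\[ Z_\lambda(\eta,v,\xi)=Z_{\lambda+a}\bigl(b(\lambda)^{-1}\eta,\ v,\ \check\Phi(-\partial)\xi\bigr) \]
for large $\Re\lambda$. Iterating this identity continues $Z_\lambda$ to $\CC^r$. Away from the zeros of the determinants that occur, the resulting forms are continuous in $(v,\xi)$, locally uniformly in $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FE}]
Take $\lambda$ outside the polar set of $\check Z$. Restricting $\check Z_\lambda(\check\eta,v,\cF\,\cdot\,)$ to $\Schw^+$ gives a continuous equivariant map from $\pi_\lambda$ to distributions on $X^+(\R)$. By Dixmier--Malliavin \cite{DM78}, each $v$ is a finite sum of vectors $\pi_\lambda(\phi)v'$ with $\phi\in C_c^\infty(G(\R))$. Since the orbits are open, the map takes values in smooth functions. It is continuous into $C^\infty(X^+)$ by the closed graph theorem. So there is a unique $\gamma(\lambda)\check\eta\in\cN$ such that
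\begin{equation}\label{eq:Delta}
\Delta_\lambda(\check\eta,v,\xi)=\check Z_\lambda(\check\eta,v,\cF\xi)-Z_\lambda(\gamma(\lambda)\check\eta,v,\xi)
\end{equation}
vanishes for $\xi\in\Schw^+$. Choose pairs $(v_j,\xi_j)\in V\times\Schw^+$ for which the forms $Z_0(\cdot,v_j,\xi_j)$ are coordinates on $\cN$. The forms $Z_\lambda(\cdot,v_j,\xi_j)$ are entire, so Cramer's rule shows that $\gamma$ is meromorphic.

There is a constant $c\neq0$ with $\cF(\Phi\xi)=\Phi(c\partial)\cF\xi$. Put
\[ \check b(\lambda)=|\check f|^{-\lambda-a}\circ\Phi(-c\partial)\circ|\check f|^\lambda . \]
As for $b$, this operator is generically invertible on $\cN_\pi(\check X^+)$. Integration by parts and continuation give
\[ \check Z_\lambda(\check\eta,v,\cF(\Phi\xi))=\check Z_{\lambda+a}(\check b(\lambda)\check\eta,v,\cF\xi). \]
Also $Z_\lambda(\eta,v,\Phi\xi)=Z_{\lambda+a}(\eta,v,\xi)$. Taking $\xi\in\Schw^+$ shows that $\gamma(\lambda)=\gamma(\lambda+a)\check b(\lambda)$. Consequently, for all $\xi\in\Schw(X)$,
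\begin{equation}\label{eq:shift}
\Delta_\lambda(\check\eta,v,\Phi\xi)=\Delta_{\lambda+a}(\check b(\lambda)\check\eta,v,\xi).
\end{equation}
Let $\lambda$ vary in a small ball free of poles. The tempered distributions $\Delta_\lambda(\check\eta,v,\cdot)$ have bounded order and are supported on $\Phi=0$. So a fixed power $\Phi^j$ annihilates them. Apply \eqref{eq:shift} $j$ times and use the generic invertibility of $\check b$. We find that $\Delta$ vanishes for $\lambda$ in a nonempty open set, hence identically.
\end{proof}

\section{Proofs in the non-Archimedean case}\label{sec:nonarch}

\subsection{Convergence and rationality}
Define
\[ \cN_\pi^{\mathrm{sm}}=\{\eta\in\cN_\pi(X^+):E_m\circ\eta=\eta\text{ for all large }m\}. \]

\begin{proof}[Proof of Theorems \ref{thm:smooth} and \ref{thm:cont}]
By Proposition \ref{prop:E}, $E_{m'}E_m=E_m$ on $\Schw^+$ for $m'\gg m$. Transposing twice gives the same identity on $C^\infty(X^+)$. This remains true if $E_{m'}$ is built from different choices. So $\cN_\pi^{\mathrm{sm}}$ is canonical and contains every $E_m\circ\eta$. For given $v$ and $\zeta\in\Schw^+$ we have $\langle E_m\eta(v),\zeta\rangle=\langle\eta(v),\zeta\rangle$ for large $m$. Hence $\cN_\pi^{\mathrm{sm}}$ is dense. In particular it is the whole space when $\cN_\pi(X^+)$ is finite-dimensional, so Theorem \ref{thm:smooth} implies Theorem \ref{thm:cont}.

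Let $E=E_m$ fix $\eta$, and let $v\in V^K$. Then $\eta(v)(x)=\langle\eta(v),E(e_K\delta_x)\rangle$. Substitute \eqref{eq:formula} with $g=g(x)$. The integrand becomes
\[ \langle\eta(\pi(h^{-1}\epsilon^{-1}g)v),\zeta_\tau\rangle, \]
which is an ordinary matrix coefficient of $\pi$. Such coefficients grow at most polynomially \cite[Corollaire I.4.4]{Wa03}, and so do the volumes of the sets $\|h\|\le R$. By \eqref{eq:section},
\[ |\eta(v)(x)|\le C_v\hgt(x)^A . \]
The exponent $A$ can be taken independent of $v$, since $V$ is finitely generated. On the support of $\xi$ we have $\hgt(x)\le C|\Phi(x)|^{-1}$. This proves convergence and holomorphy for $\Re\lambda_i>Aa_i$.

Put $t_i=q^{-\lambda_i}$. In this range $Z_\lambda(\eta,v,\xi)$ is the sum of the Laurent series
\[ Z(\eta,v,\xi)=\sum_k\langle\eta(v),\xi1_{X_k}\rangle\,t^k . \]
The formal series makes sense with $E\xi$ in place of $\xi$, and it is unchanged by this substitution. Take $z\in\mathfrak D$ with $zE\xi\in\Schw^+$. Equivariance gives
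\[ Z(\eta,v,zE\xi)=Z(\eta,z(t)v,\xi), \]
where $z(t)$ is the transpose of the action of $z$ on the contragredient $\pi_\lambda^\vee$. The operator $z(t)$ is a polynomial in $t$ with constant term $1$, and it preserves the finite-dimensional space $V^K$. The left side is a Laurent polynomial. By Cramer's rule, so is $\det(z(t)|V^K)\,Z(\eta,v,\xi)$.
\end{proof}

\subsection{A criterion for the functional equation}
From now on $\cN=\cN_\pi(X^+)$ is finite-dimensional. We mark the objects attached to $\check X$ with a check; for them the degrees are reversed.

For each $m$, and each member of fixed countable bases of $\Schw(X)$ and $\Schw(\check X)$, choose an element as in Proposition \ref{prop:key}. Products of these elements serve for all Schwartz--Bruhat functions, and we use only such products. Call $\lambda$ \emph{general} if they all act invertibly on $\pi_\lambda^\vee$. This excludes countably many hypersurfaces. For general $\lambda$, both $Z_\lambda$ and $\check Z_\lambda$ are regular and define equivariant maps from the Schwartz--Bruhat spaces to $\pi_\lambda^\vee$.

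Every equivariant map $\Schw^+\to\pi_\lambda^\vee$ is $Z_\lambda(\eta,\cdot,\cdot)$ for a unique $\eta\in\cN$. So there is a unique $\gamma(\lambda)\check\eta\in\cN$ for which the form $\Delta_\lambda$ of \eqref{eq:Delta} vanishes on $\Schw^+$. Choose coordinates $\eta\mapsto\langle\eta(v_j),\xi_j\rangle$ on $\cN$ with $\xi_j\in C_c^\infty(X_{k_j})$. The coordinates of $\gamma(\lambda)\check\eta$ are $t^{-k_j}\check Z_\lambda(\check\eta,v_j,\cF\xi_j)$, so $\gamma$ is rational. It remains to prove that $\Delta_\lambda=0$ for $\lambda$ outside countably many hypersurfaces.

\begin{lemma}\label{lem:crit}
Let $\lambda$ be general and $\xi\in\Schw(X)$. Let $E=E_m$ fix $\cN$ pointwise, take $z$ with $zE\xi\in\Schw^+$, and put
\[ \xi'=z(1-E)\xi\in\Schw(X). \]
If $\check Z_\lambda(\check\eta,\cdot,\cF\xi')=0$, then $\Delta_\lambda(\check\eta,\cdot,\xi)=0$.
\end{lemma}

\begin{proof}
We have $Z_\lambda(\eta,\cdot,\xi')=0$ for all $\eta\in\cN$, so $\Delta_\lambda$ vanishes on $\xi'$. It also vanishes on $zE\xi\in\Schw^+$, hence on $z\xi$. Finally, $z$ is invertible on $\pi_\lambda^\vee$.
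\end{proof}

\subsection{Ramified twists}
Let $\cF^t:\Schw(\check X)\to\Schw(X)$ be the transpose of $\cF$.

\begin{lemma}\label{lem:phase}
Let $\zeta\in\check\Schw^+$. If the conductor $n$ of $\chi$ is large enough, then $\cF^t(\chi(\check\Phi)\zeta)\in\Schw^+$.
\end{lemma}

\begin{proof}
There is $c$ with $\val c=-n+O(1)$ such that $\chi(1+s)=\psi(cs)$ for $\val s\ge n/2$. Fix a lattice $L\subset\check X(F)$, and let $j=\lceil n/2\rceil+j_0$ with $j_0$ a large constant. For $y$ in the support of $\zeta$ and $l\in\varpi^jL$, Taylor's formula gives
\[ \chi(\check\Phi(y+l))\,\zeta(y+l)=\chi(\check\Phi(y))\,\zeta(y)\,\psi\bigl(c\langle l,d\log\check\Phi(y)\rangle\bigr). \]
So the transform vanishes at $x$ unless $x+c\,d\log\check\Phi(y)\in\varpi^{-j}L^\perp$ for some such $y$. In that case $-x/c$ is within $O(q^{-n/2})$ of a fixed compact subset of the open cone $X^+(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FE} \textup{(iv)}]
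Put $\pi^\chi=\pi\otimes(\chi\circ\omega^a)$ and $\theta=\chi(\check\Phi)^{-1}$. Multiplication by $\theta$ identifies $\cN_\pi(\check X^+)$ with $\cN_{\pi^\chi}(\check X^+)$. Choose $\check E=\check E_m$ fixing the former space, and put $\check M=\check M_m$; these do not depend on $\chi$.

Apply Lemma \ref{lem:phase} to the finitely many generators of $\check M$. For $\chi$ of large conductor, $\cF^t(\theta\check M)$ is a finitely generated submodule of $\Schw^+$. Choose $E$ fixing this submodule and $\cN_{\pi^\chi}(X^+)$, and form $\xi'$ as in Lemma \ref{lem:crit} for $\pi^\chi$. For $\zeta\in\check\Schw^+$,
\[ \langle\check E(\theta\cF\xi'),\zeta\rangle=\langle z\xi,(1-E)\cF^t(\theta\check E\zeta)\rangle=0 . \]
Thus $\check E(\theta\cF\xi')=0$. Every $\check\eta\in\cN_\pi(\check X^+)$ is fixed by $\check E$, so all coefficients of the series $\check Z(\theta\check\eta,v,\cF\xi')$ vanish. Lemma \ref{lem:crit} applies.
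\end{proof}

\subsection{Finite multiplicity throughout the cuspidal support}

\begin{proof}[Proof of Theorem \ref{thm:FE} \textup{(iii)}]
Let $\lambda$ be general. The hypothesis is unchanged by twisting with $|\omega|^\lambda$. Choose $K$ fixing $\xi$, such that $V$ is generated by $V^K$ and the representations generated by their $K$-fixed vectors form a direct factor equivalent to the category of $\cH_K$-modules \cite{BD84}. Let $\fZ_K$ be the center of $\cH_K$. Consider the maximal ideals of $\fZ_K$ attached to the constituents of $\pi_\lambda^\vee$. Let $\mathfrak m$ be their intersection and $\mathfrak U$ the complement of their union.

Put $A=(\Schw^+)^K$. Then $A/\mathfrak mA$ is a module over the finite-dimensional algebra $\cH_K/\mathfrak m\cH_K$. By hypothesis, its space of maps to each simple module is finite-dimensional. So $A/\mathfrak mA$ is finite-dimensional, and $A=A_0+\mathfrak mA$ for a finitely generated submodule $A_0$. Choose $E$ fixing $A_0$ and $\cN$. Choose $\check E=\check E_m$ fixing $\cN_\pi(\check X^+)$, and put $\check M=\check M_m$. The equivariant operator
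\[ B=\check E\,\cF\,(1-E) \]
is bounded in $L^2$ and kills $A_0$.

For $\zeta\in A$, Proposition \ref{prop:key} gives $\check z\in\check{\mathfrak D}$, with image in $\mathfrak U$, such that $\check zB\zeta\in\check M^K$. The rule $\zeta\mapsto\check z^{-1}(\check zB\zeta)$ is a well-defined $\fZ_K$-linear map from $A$ to $\mathfrak U^{-1}\check M^K$. The target is a finite module over the Noetherian semilocal ring $\mathfrak U^{-1}\fZ_K$. The submodule $J$ generated by the image satisfies $J=\mathfrak mJ$, so $J=0$ by Nakayama's lemma.

The kernel of $\check M^K\to\mathfrak U^{-1}\check M^K$ is finitely generated, so a single $z_0\in\mathfrak U$ kills it. Hence $\check zz_0B\zeta=0$. The levels of $z_0B\zeta$ are bounded below, and $\check z-1$ raises levels. Looking at a minimal level gives $z_0B\zeta=0$. Since $A$ is dense in $L^2(X(F))^K$, the operator $z_0B$ vanishes on that whole space.

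Applying it to $z\xi$ gives $\check E\cF(z_0\xi')=0$, hence $\check Z_\lambda(\check\eta,\cdot,\cF(z_0\xi'))=0$. As $z_0$ is invertible on $\pi_\lambda^\vee$, Lemma \ref{lem:crit} applies.
\end{proof}

\subsection{The boundary hypothesis alone}

\begin{proof}[Proof of Theorem \ref{thm:FE} \textup{(ii)}]
We use the argument of \cite[\S6.3]{Li18}, with a localization principle to allow infinitely many orbits. The form $\Delta_\lambda(\check\eta,\cdot,\cdot)$ factors through $V\otimes C_c^\infty(\partial X(F))$. Suppose that it is nonzero. By \cite[Theorems 6.9 and 6.15]{BZ76}, some orbit in $\partial X(F)$ carries a nonzero invariant form of the same type. So there are $y\in\partial X(F)$ and a linear form $\ell\ne0$ on $V$ such that
\[ \ell\circ\pi_\lambda(h)=\delta(h)\,\ell\qquad(h\in G_y(F)), \]
for a character $\delta$ with values in $q^{\Z/2}$.

Take $P,U,p$ as in (B). Then $\ell$ factors through the Jacquet module $V_U$, and $\delta(p)|\omega(p)|^{-\lambda}$ is an eigenvalue of $p$ on it. There are finitely many Jacquet modules up to conjugacy, each of finite length, and a smooth character takes countably many values. So these eigenvalues lie in a countable set independent of $y$. Since $\deg p\neq0$, this confines $\lambda$ to countably many hypersurfaces.
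\end{proof}

\subsection{The sphericity hypothesis alone}
Let $N$ be a connected semisimple normal subgroup acting freely on $X^+$, and hence on $\check X^+$. The quotient maps on these open sets are $N$-torsors \cite[Lemma 5.3]{Li20}. Their fibers are closed in $X$ and $\check X$, since $\Phi$ and $\check\Phi$ are $N$-invariant. For $x\in X^+(F)$ put
\[ O_x(\xi)=\int_{N(F)}\xi(xn)\,dn, \]
and use the same notation on $\check X^+$.

\begin{proposition}\label{prop:global}
Let $\xi\in\Schw(X)$. If $O_x(\xi)=0$ for all $x\in X^+(F)$, then $O_y(\cF\xi)=0$ for all $y\in\check X^+(F)$.
\end{proposition}

\begin{proof}
Reductive groups and their representations are rigid. So the conjugates of the pair $(\rho(G),\rho(N))$ in $\GL(X)$ form a homogeneous space defined over $F\cap\overline{\mathbb Q}$. Among its $F$-points, the $\GL(X)(F)$-orbits are open and the algebraic points are dense. We may therefore assume that this pair, $\Phi$ and $\check\Phi$ are defined over a number field $k$ with a completion $k_{\nu_0}=F$.

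Changing $\psi$ only dilates $\cF\xi$, so we may assume that $\psi$ is a component of a character of $\mathbb A_k/k$. By continuity it suffices to treat $y\in\check X^+(k)$. Let $p$ and $\check p$ be the maps to affine space given by generators of $k[X]^N$ and $k[\check X]^N$.

Define $\phi=\bigotimes\phi_\nu$ and its Fourier transform $\hat\phi$ as follows.
\begin{itemize}
\item Put $\phi_{\nu_0}=\xi$.
\item At another finite place $\nu_1$, put $\hat\phi_{\nu_1}=\chi(\check\Phi)1_\Omega$, where $\Omega$ is a compact open neighborhood of $y$ in $\check X^+(k_{\nu_1})$. By Lemma \ref{lem:phase}, choose $\chi$ so that $\phi_{\nu_1}$ is supported in $X^+$.
\item At the remaining finite places, let $\hat\phi_\nu$ be the indicator function of a lattice containing $y$, standard for almost all $\nu$.
\item At the infinite places, let $\hat\phi_\nu\ge0$ be positive at $y$ and supported near $y$.
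\end{itemize}
Then $O_y(\hat\phi_\nu)\ne0$ for $\nu\ne\nu_0$. For almost all $\nu$ it equals $1$, when the stabilizer of the standard lattice in $N(k_\nu)$ has volume $1$.

Suppose that $\hat\phi(y'n)\ne0$ with $y'\in\check X(k)$ and $n\in N(\mathbb A_k)$. Then $\check p(y')$ lies in a fixed lattice and is close to $\check p(y)$ at infinity. If the supports at infinity are small enough, this forces $\check p(y')=\check p(y)$, so $y'\in yN(k)$. Integrating the Poisson formula over $N(k)\backslash N(\mathbb A_k)$ now gives
\begin{equation}\label{eq:Poisson}
\sum_{x\in X^+(k)/N(k)}\ \prod_\nu O_x(\phi_\nu)=\prod_\nu O_y(\hat\phi_\nu),
\end{equation}
provided that the left side converges with $|\phi_\nu|$ in place of $\phi_\nu$.

We check this convergence. By the torsor property, $p$ is injective on $X^+(k)/N(k)$, and the entries of $n^{\pm1}$ are polynomials in $x$, $xn$ and $\Phi(x)^{-1}$. At each place, replace $x$ by a point of least norm in its $N(k_\nu)$-orbit. Then
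\[ \|n\|_\nu\le C_\nu\bigl(\max(1,\|xn\|_\nu)\max(1,|\Phi(x)|_\nu^{-1})\bigr)^A, \]
with $C_\nu=1$ for almost all $\nu$. The set $\|n\|_\nu\le R$ has volume at most $C'_\nu R^{A'}$; counting lattices shows that we may take $C'_\nu=1$ for almost all $\nu$. Using the rapid decay of $\phi$ at infinity, we obtain for every $j$
\[ \prod_\nu O_x(|\phi_\nu|)\le C_j\,(1+\|p(x)\|_\infty)^{-j}\prod_\nu\max(1,|\Phi(x)|_\nu^{-1})^{A''}, \]
with $A''$ independent of $j$. Only those $x$ for which $p(x)$ lies in a fixed lattice contribute. For them, the product formula bounds the last product by a constant times a fixed power of $1+\|p(x)\|_\infty$. So the sum converges.

Every term on the left of \eqref{eq:Poisson} vanishes at $\nu_0$. Hence $O_y(\cF\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FE} \textup{(i)}]
Let $\Schw^+(N)$ be the span of the functions $n\zeta-\zeta$, with $n\in N(F)$ and $\zeta\in\Schw^+$. It is the common kernel of the $O_x$ on $\Schw^+$. The quotient $\Schw^+/\Schw^+(N)$ is a finite sum of spaces of test functions on $(G/N)(F)$-orbits in $(X^+/\!/N)(F)$.

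Under (S), every parabolic subgroup has finitely many rational orbits on this spherical space, and every irreducible representation has finite multiplicity in it \cite[Theorem 3.3]{Li20}. By Aizenbud--Avni--Gourevitch \cite[Theorem 2.3.1]{AAG12}, these two properties imply that $(\Schw^+/\Schw^+(N))^K$ is a finitely generated $\cH_K$-module for every $K$.

Let $K$ fix $\xi$. Choose $E$ fixing $\cN$ and lifts of a finite set of generators. Then $1-E$ maps $(\Schw^+)^K$ into $\Schw^+(N)$. Applying this level by level shows that $O_x(\xi')=0$ for all $x$. By Proposition \ref{prop:global}, $O_y(\cF\xi')=0$ for all $y$. The functions $\check\eta(v)$ are $N(F)$-invariant, so every coefficient of $\check Z(\check\eta,v,\cF\xi')$ vanishes. Lemma \ref{lem:crit} completes the proof.
\end{proof}

\end{document}
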